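# Quillen model structures for every page of the magnitude-path spectral sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asao proved that the page $E^{r+1}$ of the magnitude-path spectral sequence is invariant under $r$-homotopy, and predicted a homotopy theory of filtered categories for each $r$. We construct these theories as left proper combinatorial model categories, on filtered categories, generalized metric spaces and digraphs. The first two are Quillen equivalent. The digraph case answers a question of Hepworth and Roff for all $r$. For undirected graphs we prove that no such model structure exists when $r\ge1$, although one does exist for ordinary path homology.

## 1. Introduction

### 1.1 Setting

A *filtered category* is a small category with a function $\deg:\mathrm{Mor}\to\mathbb N$ such that $\deg \mathrm{id}=0$ and $\deg gf\le\deg g+\deg f$. Maps are functors that do not increase degrees. These are the $\mathsf{Fset}(\mathbb Z)$-categories of [A2], for which the spectral sequence is defined. They form a category $\mathbf F$, with full subcategories
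$$\mathbf F\supset\mathbf M\supset\mathbf M_+\supset\mathbf D\supset\mathbf G .$$

- $\mathbf M$ consists of those with at most one morphism $x\to y$ for all $x,y$. We call them *metric spaces*. The distance $d$ takes values in $\mathbb N\cup\{\infty\}$ and need not be symmetric.
- $\mathbf M_+$ consists of the metric spaces in which $d(x,y)=0$ implies $x=y$.
- $\mathbf D$ and $\mathbf G$ consist of digraphs and undirected graphs with their shortest-path metrics.

Fix a commutative ring $R\neq0$. The *length* $|\sigma|$ of a simplex of the nerve $NX$ is the sum of the degrees of its consecutive arrows. Let $C(X)$ be the normalized chain complex of $NX$ over $R$, filtered by length. Its spectral sequence is the *magnitude-path spectral sequence* $E^s_{p,n}(X)$. **We index by filtration $p$ and total degree $n$.** The page $E^1$ is magnitude homology. For digraphs, $E^2_{n,n}$ is unreduced path homology [A1, HR].

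Fix $r\ge 0$ and a set $S\subseteq\mathbb Z$ containing $0$. The differential $d^r$ preserves the *weight* $p-rn$. Put
$$h(X)=\bigoplus_{p-rn\in S}E^{r+1}_{p,n}(X),\qquad W=W_{r,S}=\{f: h(f)\text{ is an isomorphism}\}.$$
The main case is $W_r=W_{r,\mathbb Z}$, the class of $E^{r+1}$-isomorphisms. For digraphs, $W_{1,\{0\}}$ is the class of path homology isomorphisms.

Write $X\otimes Y$ for the product category with degrees added, and $I_r$ for a single arrow of degree $r$. An *$r$-natural transformation* is a map $X\otimes I_r\to Y$. Between maps $f,g$ of metric spaces, one exists exactly when $d(fx,gx)\le r$ for all $x$. These transformations generate the relation of *$r$-homotopy*. We write $[X,Y]_r$ for the set of $r$-homotopy classes.

### 1.2 Previous results

**Asao's theorem** [A2, Theorem 1.3]. *Maps that are $r$-homotopic induce the same map on $E^{r+1}$.*

Asao predicted that this theorem comes from a homotopy theory of filtered categories. On chains, that theory should agree with the model structure of Cirici, Egas Santander, Livernet and Whitehouse [CELW], whose weak equivalences are the $E^{r+1}$-isomorphisms of filtered complexes.

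The known results give cofibration categories, or Brown categories of cofibrant objects.

- Carranza, Doherty, Kapulkin, Opie, Sarazola and Wong [CDKOSW] constructed one on $\mathbf D$ for path homology.
- Hepworth and Roff [HR] constructed one on $\mathbf D$ for $W_1$. They asked whether there is one for every page, with $r$-homotopy as its notion of homotopy.
- Livernet, Roff and Whitehouse [LRW] constructed one on $\mathbf M_+$ for every $W_r$ with $r\geq1$, and showed that it restricts to $\mathbf D$ when $r=1$. They describe this as a partial answer to the questions of Asao and Hepworth–Roff.

To my knowledge, no model structure was known in these cases. Nor was a Brown category structure known on $\mathbf F$, or on $\mathbf D$ for $r\ge2$.

### 1.3 New results

Fix an infinite cardinal $\kappa$. A *small space* is a metric space with at most $\kappa$ points.

**Theorem A.** *Let $\mathcal K$ be $\mathbf F$ or $\mathbf M$ with $r\ge0$, or $\mathbf M_+$ or $\mathbf D$ with $r\ge1$.*

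1. *$\mathcal K$ has a left proper combinatorial model structure with weak equivalences $W_{r,S}$, in which every small space of $\mathcal K$ is cofibrant.*
2. *If $X$ is a small space and $Y$ is fibrant, then $\mathrm{Ho}(\mathcal K)(X,Y)=[X,Y]_r$. Hence a map of small spaces lies in $W_{r,S}$ if and only if it induces a bijection on $[-,Y]_r$ for every fibrant $Y$.*
3. *The whole of $\mathcal K$ is also a Brown category of cofibrant objects with weak equivalences $W_{r,S}$.*

**Theorem B.**

1. *There are a functor $T:\mathbf F\to\mathbf M$ and a natural map $TX\to X$ inducing a weak homotopy equivalence on every filtration stage of the nerve. The inclusion $\mathbf M\subset\mathbf F$ is a right Quillen equivalence.*
2. *Let $S=\mathbb Z$, and exclude the case $\mathcal K=\mathbf D$, $r\geq2$. The functor $C$ from $\mathcal K$ to the model category of [CELW] preserves and reflects weak equivalences. It also preserves homotopy pushouts and homotopy coproducts.*

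**Theorem C.**

1. *If $r\ge1$ and $S$ is unbounded above, there is no model structure on $\mathbf G$, or on symmetric metric spaces, with weak equivalences $W_{r,S}$. In particular there is none for $W_r$.*
2. *If $S$ is bounded above, $\mathbf G$ has a left proper combinatorial model structure with weak equivalences $W_{1,S}$. In particular there is one for path homology.*

Theorems A and B establish Asao's prediction. Theorem A for $\mathbf D$ answers the question of Hepworth and Roff. Theorem C shows that Theorem A fails for undirected graphs, and determines which $W_{1,S}$ still admit a model structure. In all these structures, the fibrations are described only by their lifting property.

## 2. Two general tools

### 2.1 Filtered complexes

Our convention, with the total degree suppressed, is
$$Z^s_p=\{x\in F_p:\partial x\in F_{p-s}\},\qquad E^s_p=Z^s_p/(Z^{s-1}_{p-1}+\partial Z^{s-1}_{p+s-1}).$$
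We define $h$ and $W$ for filtered complexes as above. A *level equivalence* is a filtered chain map that is a quasi-isomorphism on each $F_p$. It induces an isomorphism on $E^1$, so it lies in $W$. When $F_{-1}=0$, it suffices to check that the map is a quasi-isomorphism on the associated graded.

Call an inclusion $A\subset B$ with quotient $Q$ *$r$-split* if $B=A\oplus Q$ as filtered graded modules, with
$$\partial(a,q)=(\partial a+tq,\partial q),\qquad t(F_pQ)\subseteq F_{p-r}A .$$
Pushouts of $r$-split inclusions are $r$-split. The next lemma is a form of the exactness argument of [LRW].

**Lemma 2.1.** *In a map of $r$-split inclusions, if the maps on $A$ and on $Q$ lie in $W$, so does the map on $B$.*

*Proof.* For $s\le r$ we have $Z^s_pB=Z^s_pA\oplus Z^s_pQ$. If $q\in Z^{r-1}_{p+r-1}Q$, then $tq\in F_{p-1}A$ and $\partial tq=-t\partial q\in F_{p-r}A$. Thus $tq\in Z^{r-1}_{p-1}A$, and the denominator of $E^r_pB$ splits too.

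It follows that $0\to E^rA\to E^rB\to E^rQ\to0$ is exact. In each weight it gives a natural long exact sequence on $E^{r+1}$. Apply the five lemma. ∎

### 2.2 A criterion for model structures

Call a map $A\to X$ in $\mathcal K$ *flat* (an h-cofibration) if, for all $A\to B\to B'$ in $\mathcal K$ with $B\to B'$ in $W$, the map $X\sqcup_AB\to X\sqcup_AB'$ is in $W$.

We use the following form of Smith's theorem [Lu, A.2.6.12 and A.2.6.13]. Let $\mathcal K$ be locally presentable. Let $W$ be the class of maps inverted by a functor $h:\mathcal K\to R\text{-Mod}$ that preserves filtered colimits. Let $\mathcal I$ be a set of flat maps, and suppose every map with the right lifting property against $\mathcal I$ lies in $W$. Then $\mathcal K$ has a left proper combinatorial model structure with weak equivalences $W$ and generating cofibrations $\mathcal I$.

We check the lifting condition by factoring maps between presentable objects; compare [RR].

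**Proposition 2.2.** *Let $\mathcal K$ be locally finitely presentable, let $h$ preserve filtered colimits, and let $\mathcal I$ be a set of flat maps. Let $T$ be an endofunctor with a natural map $\varepsilon:T\to\mathrm{id}$ whose components lie in $W$. Suppose that, for each map $v:K\to L$ of finitely presentable objects:*

- *$\emptyset\to TL$ is in $\mathcal I$;*
- *$Tv$ factors as $TK\xrightarrow{i}M\xrightarrow{q}TL$, where $i$ is a relative $\mathcal I$-cell complex and $\ker h(Tv)\subseteq\ker h(i)$.*

*Then the conclusion of Smith's theorem holds.*

*Proof.* Let $f:X\to Y$ have the right lifting property against $\mathcal I$. Each class in $h(Y)$ comes from a finitely presentable object $L$, and hence from $TL$. The map $TL\to Y$ lifts to $X$, so $h(f)$ is surjective.

Suppose $f_*x=0$. Write $x=u_*k$, with $u:K\to X$ and $K$ finitely presentable. Since $Y$ is a filtered colimit of finitely presentable objects, $fu$ factors as $K\xrightarrow{v}L\xrightarrow{w}Y$, with $L$ finitely presentable and $v_*k=0$.

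Write $k=\varepsilon_*k'$. Then $(Tv)_*k'=0$, so $i_*k'=0$. The square $f\circ(u\varepsilon_K)=(w\varepsilon_Lq)\circ i$ has a lift $l:M\to X$. Hence $x=l_*i_*k'=0$. ∎

All five of our categories are locally finitely presentable. Indeed, $\mathbf F$ is the category of models of a finitary essentially algebraic theory. It has a sort of objects, sorts $\mathrm{Mor}_{\le p}$, and injections $\mathrm{Mor}_{\le p}\to\mathrm{Mor}_{\le p+1}$. Further finitary Horn axioms define $\mathbf M$ and $\mathbf M_+$. The categories $\mathbf D$ and $\mathbf G$ are those of reflexive, respectively reflexive symmetric, relations.

In each case, a simplex of length at most $p$ in a filtered colimit comes from such a simplex at some stage. Equalities between simplices also hold at some stage. Thus $F_pN$, and hence $h$, preserves filtered colimits.

A finitely presentable object of $\mathbf F$ is a retract of a finitely generated subcategory, so it is countable. In the other four categories, finitely presentable objects are finite.

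## 3. Collars and excision

The following notions adapt Thomason's Dwyer maps [Th] and the projecting decompositions used in [HW, CDKOSW, HR].

Let $A\subset X$ be a full subcategory with the induced degrees. Let $U$ be the full subcategory on the remaining objects. An *entrance* of $u\in U$ is a morphism $\gamma_u:\pi u\to u$, with $\pi u\in A$, such that every morphism from an object of $A$ to $u$ is uniquely of the form $\gamma_ug$, and
$$\deg\gamma_ug=\deg\gamma_u+\deg g .$$
An *exit* is defined dually. The pair $(X,A)$ is *gated* if:

- there is no composable pair $u\to a\to u'$ with $u,u'\in U$ and $a\in A$;
- each $u\in U$ receiving a morphism from $A$ has an entrance;
- each $u\in U$ admitting a morphism to $A$ has an exit.

**Lemma 3.1 (excision).** *Let $f:(X,A)\to(X',A')$ be a map of gated pairs that restricts to an isomorphism $U\to U'$ of filtered categories. Suppose that $u$ has an entrance exactly when $fu$ does, and that $f$ carries it to an entrance of the same degree. Suppose the same for exits. Then $C(X)/C(A)\to C(X')/C(A')$ is a level equivalence.*

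*Proof.* In any simplex, the vertices in $U$ form a consecutive block $\sigma=(u_0\to\dots\to u_q)$. Filter $C(X)/C(A)$ additionally by the number of these vertices. The associated graded is
$$\bigoplus_\sigma L^-(u_0)\otimes L^+(u_q),$$
where the summand for $\sigma$ is shifted by $q$ in degree and by $|\sigma|$ in length. Here $L^-(u)$ is spanned by the nondegenerate simplices $a_1\to\dots\to a_i\to u$ with $i\ge0$ and all $a_j\in A$. Its differential deletes only the $a_j$. The complex $L^+(u)$ is dual.

Let $G^-(u)\subset L^-(u)$ be spanned by the vertex $u$ and, if it exists, the entrance $\gamma_u$. We claim that this inclusion is a level equivalence. If there is no entrance, or if $p<\deg\gamma_u$, it is an equality on $F_p$.

Otherwise $F_p(L^-(u)/Ru)$ is, up to a degree shift, the normalized chain complex of a simplicial subset of $N(A/\pi u)$. This subset contains the terminal object, which corresponds to $\gamma_u$. By the degree formula for entrances, it is closed under appending that object to a simplex. It therefore contracts onto that object, proving the claim.

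Dually, there is a level equivalence $G^+(u)\subset L^+(u)$. Tensor products of these maps are level equivalences, because the associated graded complexes for length are nonnegatively graded and free. Finally, $f$ identifies $G^\pm(u)$ with $G^\pm(fu)$. The additional filtration is exhaustive and bounded below, so the lemma follows. ∎

A *collar* is a gated inclusion with no morphisms from $U$ to $A$. It is an *$r$-collar* if all entrances have degree at least $r$. Every map $\emptyset\to X$ is an $r$-collar. Up to the convention on edge directions, collars of digraphs are the cofibrations of [CDKOSW, HR].

**Lemma 3.2.**

1. *The pushout $A'\subset X'$ in $\mathbf F$ of an $r$-collar $A\subset X$ along any $f:A\to A'$ is an $r$-collar, and $C(X)/C(A)\to C(X')/C(A')$ is a level equivalence.*
2. *If $A,X,A'$ all lie in $\mathbf M$, $\mathbf M_+$ or $\mathbf D$, so does $X'$.*
3. *Transfinite composites of $r$-collars are $r$-collars.*
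4. *Every $r$-collar is flat, and its map on chains is $r$-split.*

*Proof.* (1) Let $X'$ have full subcategories $A'$ and $U$, with no morphisms from $U$ to $A'$. The morphisms $a'\to u$ are symbols $\gamma'_ug$, with $g\in A'(a',f\pi u)$, of degree $\deg\gamma_u+\deg g$. There are none if $u$ has no entrance.

If $u$ has an entrance and $v:u\to u'$, there is a unique $\pi v$ with $v\gamma_u=\gamma_{u'}\pi v$. This assignment is functorial, and
$$\deg\gamma_{u'}+\deg\pi v\le\deg v+\deg\gamma_u .$$
So the rule $v\circ\gamma'_ug=\gamma'_{u'}f(\pi v)g$ makes $X'$ a filtered category.

Compatible maps $\varphi$ on $X$ and $\psi$ on $A'$ extend uniquely to $X'$, by $\gamma_u'g\mapsto\varphi(\gamma_u)\psi(g)$. Thus $X'$ is the pushout. It is an $r$-collar by construction, and Lemma 3.1 applies.

(2) For $\mathbf M$ and $\mathbf M_+$ this is clear from the construction. The subcategory $\mathbf D\subset\mathbf M$ is closed under colimits because it is coreflective: the coreflection has an edge $x\to y$ when $x\ne y$ and $d(x,y)\le1$.

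(3) The colimit is the union. Use transfinite induction on the stage at which $u$ is added. If $u$ receives a morphism from $A$, so does the source of its entrance from the preceding stage. That source lies in $A$ or has an entrance from $A$, and entrances compose.

(4) Split $C(X)$ using the simplices that have a vertex in $U$. Such a simplex has a face in $A$ only if its last vertex is its only vertex in $U$. Deleting that vertex drops an arrow of degree at least $r$. So $C(A)\subset C(X)$ is $r$-split. Flatness follows from (1), (2) and Lemma 2.1. ∎

## 4. Cylinders

Let $J$ be the metric space
$$0\to1\leftarrow2\to3\leftarrow4,$$
whose four arrows have degree $r$. If $\mathcal K\neq\mathbf D$ and $K\in\mathcal K$ is a metric space, put $\operatorname{Cyl}K=K\otimes J$.

If $\mathcal K=\mathbf D$, start with the five copies $K\times\{j\}$. For each vertex $k$ and each arrow $e:j\to j'$ of $J$, add a directed path of $r$ edges from $(k,j)$ to $(k,j')$. Each path has $r-1$ *new* vertices, and no further edges are added. Call the resulting digraph $\operatorname{Cyl}K$. Its metric subspace on the old vertices is $K\otimes J$.

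Let $i_j:K\to \operatorname{Cyl}K$ be the inclusion at level $j$.

**Proposition 4.1.**

1. *The maps $i_0$ and $i_4$ are $r$-homotopic, and the projection $\operatorname{Cyl}K\to K$ is in $W$.*
2. *If $f,g:K\to Y$ are related by an $r$-natural transformation, then $(f,g)$ extends over $\operatorname{Cyl}K$.*
3. *The map $(i_0,i_4):K\sqcup K\to\operatorname{Cyl}K$ is a flat collar in $\mathcal K$. For $\mathcal K\ne\mathbf D$ it is an $r$-collar.*

*Proof.* (1) Consecutive maps $i_j$ are related by $r$-natural transformations. Let $\rho_j$ fix everything up to level $j$ along the zigzag, and send each later point over $k$ to $(k,j)$. Consecutive maps $\rho_j$ are also related by $r$-natural transformations. They join the identity to the projection onto level $0$. Apply Asao's theorem.

(2) Use the transformation over $0\to1$, and use $g$ from level $1$ onwards. For digraphs, send the first path over $k$ along a shortest path from $fk$ to $gk$, repeating its last vertex as necessary.

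(3) A point over $k$ that is reachable from an end has its entrance at $(k,0)$ or $(k,4)$. So the inclusion is a collar. For $K\otimes J$ the entrances have degree $r$, and Lemma 3.2 gives flatness.

For digraphs there are entrances of degree $1$, so flatness needs a separate argument. We show that, on chains, attaching the cylinder amounts to attaching edges and then making an $r$-split extension.

**Step 1: a smaller complex.** The shuffle map $C(K)\otimes C(J)\to C(K\otimes J)$ is a filtered split injection and a level equivalence; compare [HR]. Indeed, the shuffle map, the Alexander–Whitney map and the Eilenberg–Zilber homotopy are combinations of simplicial operators applied to the two factors, and these do not increase length.

Its image $D'$ has a filtered basis consisting of the $i_j\sigma$ and the prisms
$$P_e\sigma=\sum_{a=0}^n(-1)^a\big((k_0,j),\dots,(k_a,j),(k_a,j'),\dots,(k_n,j')\big).$$
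Here $\sigma=(k_0,\dots,k_n)$ is nondegenerate and $e:j\to j'$ is an arrow of $J$. The prism has length $|\sigma|+r$, and $\partial P_e+P_e\partial=i_{j'}-i_j$.

Let $V$ be the vertex set of $K$, regarded as a digraph without edges. Put
$$D=D'+C(\operatorname{Cyl}V)\subset C(\operatorname{Cyl}K).$$
Each new vertex has the start of its path as the source of an entrance, and the end as the target of an exit. No new vertex is reachable from level $1$ or $3$. Lemma 3.1 therefore shows that
$$D/D'=C(\operatorname{Cyl}V)/C(V\otimes J)\longrightarrow C(\operatorname{Cyl}K)/C(K\otimes J)$$
is a level equivalence. Hence so is $D\subset C(\operatorname{Cyl}K)$.

Given $K\sqcup K\to A$, form the pushout $D(A)=C(A)\oplus_{C(K\sqcup K)}D$. By Lemma 3.2(1) and the five lemma,
$$D(A)\longrightarrow C(A\sqcup_{K\sqcup K}\operatorname{Cyl}K)$$
is a level equivalence. It remains to show that $A\mapsto D(A)$ preserves $W$.

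**Step 2: the $r$-split part.** Let $D_1(A)\subset D(A)$ be spanned by $C(A)$, the chains of levels $1,2,3$, and the image of $C(\operatorname{Cyl}V)$. The quotient is independent of $A$. It has as basis the $P_e\sigma$ with $\dim\sigma\ge1$.

Let $y_0,\dots,y_r$ be the path belonging to $k$ and $e$. Put
$$s_e(k)=\sum_{a=0}^{r-1}(y_a,y_{a+1})\in F_1,\qquad \theta_e(k)=\sum_{a=1}^{r-1}(y_0,y_a,y_{a+1})\in F_r .$$
Then $\partial\theta_e(k)=s_e(k)-P_e(k)$. Define
$$P'_e=\begin{cases}s_e&\text{in dimension }0,\\ P_e-\theta_e\partial&\text{in dimension }1,\\ P_e&\text{in dimensions}\ge2.\end{cases}$$
We still have $\partial P'_e+P'_e\partial=i_{j'}-i_j$.

The rule $P_e\sigma\mapsto P'_e\sigma$ is a filtered splitting of the quotient map. For this splitting, the component of $\partial P'_e\sigma$ in $D_1(A)$ is $i_{j'}\sigma-i_j\sigma$, with the extra term $-s_e(\partial\sigma)$ when $\dim\sigma=1$. It lies in $F_{|\sigma|}$, because $|\sigma|\ge1$.

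So $D_1(A)\subset D(A)$ is $r$-split. By Lemma 2.1, it suffices to show that $D_1$ preserves $W$.

**Step 3: attaching edges.** Let $B$ be the disjoint union of $A$, three copies of $K$, and the new vertices taken as isolated points. The functor $A\mapsto B$ preserves $W$. Let $\mathcal E$ be the edge set of $\operatorname{Cyl}V$, and consider the subcomplex
$$C'=C(B)\oplus R\mathcal E\subset D_1(A).$$
The associated graded of the quotient is a sum indexed by pairs $y_a,y_b$ on one of the paths with $b-a\ge2$. Each summand is a shifted augmented chain complex of the simplex on the vertices strictly between $y_a$ and $y_b$. These complexes are acyclic, so $C'\subset D_1(A)$ is a level equivalence.

We claim that, for all $s\geq2$, the map $E^s(B)\to E^s(C')$ is an isomorphism outside bidegrees $(0,0)$ and $(1,1)$, and there is a natural exact sequence
$$0\to E^s_{1,1}(B)\to E^s_{1,1}(C')\to R\mathcal E\to E^s_{0,0}(B)\to E^s_{0,0}(C')\to0. \tag{4.1}$$
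For $s=2$, this is the long exact sequence of the $1$-split inclusion $C(B)\subset C'$.

Assume the claim for some $s\ge2$. No nonzero $d^s$ leaves either exceptional bidegree, since its target would have negative filtration. None enters $(0,0)$, because $E^1_{p,1}(B)=0$ for $p\geq2$: in a digraph, a pair at distance $p\ge2$ has an intermediate vertex on a shortest path. Finally, the differentials entering $(1,1)$ in the two spectral sequences have the same kernel and image, by the injectivity in (4.1). The claim follows for $s+1$.

Take $s=r+1$. Since $0\in S$, maps in $W$ induce isomorphisms on $E^{r+1}_{0,0}$. The claim and the five lemma show that $A\mapsto C'$ preserves $W$. ∎

## 5. Resolving a filtered category by a metric space

We use a weighted version of the classical subdivision and last-vertex map.

A point of $TX$ is an ordinary functor $\sigma:P_\sigma\to X$, where $P_\sigma\subset\mathbb N$ is finite and nonempty, with its usual order. Write $\sigma\le\tau$ if $\sigma$ is a restriction of $\tau$. Define a functor $\varepsilon:TX\to X$ by
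$$\varepsilon\sigma=\sigma(\max P_\sigma),\qquad\varepsilon(\sigma\le\tau)=\tau(\max P_\sigma\le\max P_\tau).$$
Set $d(\sigma,\tau)=\deg\varepsilon(\sigma\le\tau)$ if $\sigma\le\tau$, and $d(\sigma,\tau)=\infty$ otherwise. This is a metric space, functorial in $X$. It is countable if $X$ is.

**Proposition 5.1.** *For each $p$, the map $F_pN(TX)\to F_pNX$ is a weak homotopy equivalence.*

*Proof.* Let $B_{n,m}$ be the set of functors $[n]\times[m]\to TX$ whose composite with $\varepsilon$ is the projection to $[n]$ followed by a simplex of $F_pNX$. Our map factors as
$$F_pN(TX)\to B\to F_pNX,$$
where the outer bisimplicial sets are constant in $m$. A bisimplicial map that is a weak equivalence for each fixed $m$, or for each fixed $n$, is a weak equivalence on diagonals [GJ, §IV.1]. We apply this to both maps.

*The first map.* Fix $m$. Let $T_m$ be the poset of chains $\sigma_0\le\dots\le\sigma_m$ that $\varepsilon$ sends to identities, ordered pointwise, with degrees induced from $X$. Then $B_{\bullet,m}=F_pN(T_m)$.

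The inclusion $c:TX\to T_m$ of constant chains has evaluation at $0$ as a retraction. There is a $0$-natural transformation $c\circ\mathrm{ev}_0\Rightarrow\mathrm{id}$. Its simplicial homotopy preserves length, so $F_pN(c)$ is a homotopy equivalence.

*The second map.* Fix $n$. Then $B_{n,\bullet}=\coprod_\gamma N\Lambda_\gamma$, where $\gamma:[n]\to X$ runs over the simplices of length at most $p$. The poset $\Lambda_\gamma$ consists of the lifts $\sigma=(\sigma_0\le\dots\le\sigma_n)$ of $\gamma$. Its order is given by $\sigma\preceq\tau$ when, for every $i$, we have $\sigma_i\le\tau_i$ and $\varepsilon(\sigma_i\le\tau_i)=\mathrm{id}$. We must show that $\Lambda_\gamma$ is weakly contractible.

It is nonempty, since we can take $\sigma_i=\gamma|_{[i]}$. Given a finite subposet $\Lambda'$, choose $b$ larger than every integer in the domains occurring in $\Lambda'$.

For $j\le k\le i$, let $\sigma_j*\gamma[k,i]$ be the extension of $\sigma_j$ to $P_{\sigma_j}\cup\{b+k,\dots,b+i\}$ defined as follows. On the added points it is $\gamma|_{\{k,\dots,i\}}$, shifted by $b$. It sends $\max P_{\sigma_j}\le b+k$ to $\gamma(j\le k)$. We interpret $\sigma_{-1}$ as empty.

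Define $\Phi_k$ for $0\le k\le n+1$ and $\Psi_k$ for $0\le k\le n$ as maps $\Lambda'\to\Lambda_\gamma$. Both leave $\sigma_i$ unchanged for $i<k$. For $i\ge k$, put
$$\Phi_k(\sigma)_i=\sigma_{k-1}*\gamma[k,i],\qquad\Psi_k(\sigma)_i=\sigma_k*\gamma[k,i].$$
If $\sigma_j\le\tau_j$ lies over an identity, then $\sigma_j*\gamma[k,i]$ is a restriction of $\tau_j*\gamma[k,i]$ with the same last point. So these maps preserve order. Comparing restrictions in the same way gives
$$\Phi_{k+1}\preceq\Psi_k\succeq\Phi_k .$$
The map $\Phi_{n+1}$ is the inclusion, and $\Phi_0$ is constant. Thus every finite subposet includes null-homotopically, and $\Lambda_\gamma$ is weakly contractible. ∎

## 6. Proofs of Theorems A and B

**Theorem A(1).** For $\mathcal K\ne\mathbf D$, let $\mathcal I$ consist of the $r$-collars between small spaces of $\mathcal K$. For $\mathcal K=\mathbf D$, let it consist of the flat collars between small digraphs. Up to isomorphism, $\mathcal I$ is a set of flat maps. For every small space $K\in\mathcal K$, it contains $\emptyset\to K$ and $K\sqcup K\to\operatorname{Cyl}K$.

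Given a map $v:K\to L$ of small spaces, form $M=\operatorname{Cyl}K\sqcup_KL$ by gluing along $i_4$ and $v$. Then $v$ factors through the map $i:K\to M$ induced by $i_0$. This map is the composite $K\to K\sqcup L\to M$ of two pushouts of maps in $\mathcal I$. It is $r$-homotopic to $K\xrightarrow{v}L\to M$, so $\ker h(v)\subseteq\ker h(i)$.

Now apply Proposition 2.2. For $\mathbf F$, take $T$ from Section 5. In the other cases, take $T=\mathrm{id}$. ∎

**Theorem A(2).** The space $X$ is cofibrant, and $\operatorname{Cyl}X$ is a cylinder object for it. Homotopy of maps from a cofibrant object to a fibrant one can be tested on any one cylinder object [Ho, §1.2]. By Proposition 4.1(1) and (2), this equivalence relation is $r$-homotopy. The last assertion is the Yoneda lemma in $\mathrm{Ho}(\mathcal K)$. ∎

**Theorem A(3).** Take the flat collars as cofibrations. They include the isomorphisms and all maps $\emptyset\to X$, and they are closed under composition and pushout. Relative $\mathcal I$-cell complexes are collars by Lemma 3.2, and they are flat by left properness. So every map factors as a flat collar followed by a weak equivalence.

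It remains to show that a pushout of a flat weak equivalence $A\to X$ is a weak equivalence. Factor the given map $A\to B$ as a model cofibration $A\to B'$ followed by a weak equivalence. Then $B'\to X\sqcup_AB'$ is in $W$ by left properness, and $X\sqcup_AB'\to X\sqcup_AB$ is in $W$ by flatness. Two-out-of-three finishes the proof. ∎

**Theorem B(1).** The first assertion is Proposition 5.1. The inclusion $\mathbf M\subset\mathbf F$ has a left adjoint $\lambda$, which keeps the objects and sets $d(x,y)$ equal to the least degree of a morphism $x\to y$. The two model structures have the same set $\mathcal I$, so $\lambda$ preserves cofibrations.

A cofibration of $\mathbf F$ with domain in $\mathbf M$ has codomain in $\mathbf M$. This follows from Lemma 3.2(2), since $\mathbf M$ is closed under filtered colimits and retracts.

Let $A\to B$ be an acyclic cofibration in $\mathbf F$. Its pushout $\lambda A\to B\sqcup_A\lambda A$ is an acyclic cofibration, so its codomain lies in $\mathbf M$. Applying $\lambda$ identifies that codomain with $\lambda B$. Hence $\lambda A\to\lambda B$ is in $W$, and $\lambda$ is left Quillen.

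The right adjoint preserves and reflects weak equivalences, and the unit is an isomorphism on cofibrant objects. So the adjunction is a Quillen equivalence. ∎

**Theorem B(2).** The statement about weak equivalences holds by definition. Coproducts preserve weak equivalences on both sides, and $C$ preserves coproducts.

By left properness, each homotopy pushout in $\mathcal K$ is represented by a pushout $X'=X\sqcup_AA'$ along a relative $\mathcal I$-cell complex $A\to X$. In the cases considered, this map is an $r$-collar. By Lemma 3.2(1), the map
$$C(X)\oplus_{C(A)}C(A')\to C(X')$$
is a level equivalence.

The inclusion $C(A)\subset C(X)$ is $r$-split, so it is a flat map of filtered complexes by Lemma 2.1. The model structure of [CELW] is left proper [B, Proposition C]. In a left proper model category, a pushout along a flat map is a homotopy pushout: factor the other map as a cofibration followed by a weak equivalence. ∎

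## 7. Undirected graphs

### 7.1 Proof of Theorem C(1)

Suppose the model structure exists. Choose a cofibrant replacement $Q$ of the point, and a cylinder object $i_0,i_1:Q\to Z$.

For any metric space, $E^{r+1}_{0,0}$ is free on the classes of the equivalence relation generated by $d(x,y)\le r$. Since $0\in S$, both $Q$ and $Z$ have exactly one class. Choose $q\in Q$. By symmetry of the metric,
$$N=d(i_0q,i_1q)<\infty .$$

Choose $m\geq r+2$ with $m>2N$ and $m-2r\in S$. Let $X$ be the cycle graph on $\mathbb Z/2m$, and let $j:X\to X'$ be a fibrant replacement.

Since $r\ge1$, the map from an edge to the point is in $W$. Hence all maps from the point to $X$ agree in the homotopy category. For any $x,y\in X$, the constant maps $Q\to X'$ at $jx$ and $jy$ therefore extend over $Z$. It follows that
$$d(jx,jy)\le N\qquad\text{for all }x,y\in X. \tag{7.1}$$

Consider the chain
$$c=\sum_{a=1}^{m-1}\big[(0,a,a+1)-(0,-a,-a-1)\big]\in F_mC_2(X).$$
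Its boundary is $\sum_{a=0}^{m-1}[(a,a+1)-(-a,-a-1)]$, which lies in $F_1$. So $c$ defines a class in $E^{r+1}_{m,2}(X)$.

To see that this class is nonzero, let $\delta(x,y)\in(-m,m]$ be the integer representing $y-x$. Then
$$\omega(x,y,z)=\frac{\delta(x,y)+\delta(y,z)-\delta(x,z)}{2m}$$
is an integer-valued normalized cocycle. It vanishes on $F_{m-1}$, so it induces a homomorphism $E^{r+1}_{m,2}(X)\to R$. Moreover $\omega(c)=\delta(\partial c)/2m=1$.

By (7.1), however, $j_*c\in F_{2N}\subseteq F_{m-1}$, and its boundary lies in $F_1\subseteq F_{m-1-r}$. So $j_*c\in Z^r_{m-1}$, and $j$ kills the class of $c$. This contradicts $j\in W$. ∎

### 7.2 Proof of Theorem C(2)

We use long mapping cylinders, as in [CK], and a local version of the Mayer–Vietoris argument of [HW]. Put $w=\max S$, $b=w+2$ and $m=2b+1$. Write $[-m,m]$ for the path graph on these integers.

For a map $v:K\to L$ of finite graphs, let $M$ be $K\otimes[-m,m]$ with $L$ glued at height $m$ along $v$. Let $i:K\to M$ be the inclusion at height $-m$. It is $1$-homotopic to $K\to L\to M$. For $K=\emptyset$, it is the map $\emptyset\to L$. By Proposition 2.2, it suffices to show that all these maps $i$ are flat.

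Given $K\to A$, let $Y=A\sqcup_KM$, with height function $\eta:Y\to[-m,m]$. Let $Y_-$, $Y_+$ and $\Sigma$ be the induced subgraphs on $\eta\le0$, $\eta\ge0$ and $\eta=0$.

**Claim.** *In each weight $p-n\le w$, the following sequence is exact:*
$$0\to E^1(\Sigma)\to E^1(Y_-)\oplus E^1(Y_+)\to E^1(Y)\to0 .$$

The claim gives a natural long exact sequence on $E^2$ in each such weight. The graphs $\Sigma$ and $Y_+$ do not depend on $A$. The projection $Y_-\to A$ is a $1$-homotopy equivalence, by collapsing one level at a time. Flatness then follows from the five lemma.

*Proof of the claim.* A path of length at most $2b$ that meets $\Sigma$ lies in the induced subgraph $K\otimes[-2b,2b]$. Height is monotone along geodesics of this product. This gives two facts.

**(a)** A geodesic of length at most $2b$ with both ends in $Y_-$, $Y_+$ or $\Sigma$ stays in that subgraph.

**(b)** Suppose $d(x,z)\le2b$ and $\eta(x)\eta(z)\le0$. Then $x$ lies in the product region, and its vertical projection $\bar x\in\Sigma$ satisfies
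$$d(x,z)=d(x,\bar x)+d(\bar x,z).$$

The weight of a nondegenerate simplex is its length minus its dimension. The differential $d^0$ deletes interior vertices lying on a geodesic between their neighbours, and it raises weight by one. So only simplices of weight at most $w+1$ matter. Their consecutive vertices are at distance at most $b$.

By (a), in this range the complexes $E^0(Y_\pm)$ and $E^0(\Sigma)$ are spanned by the simplices of $Y$ with vertices in those subgraphs. Also by (a), $d^0$ cannot delete the only vertex of positive height, or the only vertex of negative height. Thus $E^0(Y)$ splits according to which nonzero signs of $\eta$ occur. It remains to show that the summand in which both signs occur is exact in weights at most $w$.

Fix the length, and filter this summand by the number of vertices outside $\Sigma$. The filtration is finite. So it suffices to prove exactness for the graded differential $\partial'$, which deletes only vertices of $\Sigma$.

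Given a simplex, let $x$ be its first vertex outside $\Sigma$ for which the next vertex outside $\Sigma$ has height of the opposite sign. Let $t$ be the position of $x$, counted from $0$, and let $z$ be the vertex immediately after $x$. If $z=\bar x$, define $H$ to be zero on the simplex. Otherwise, let $H$ insert $\bar x$ after $x$, with sign $(-1)^{t+1}$. By (b), $H$ preserves length. We check that $\partial'H+H\partial'=\mathrm{id}$ in weights at most $w$.

- Suppose $z=\bar x$. By (b), applied to the vertex after $z$, the vertex $z$ can be deleted. Then $H$ restores it, with total sign $+1$. The map $H$ vanishes on all the other faces.
- Suppose $z\ne\bar x$. Deleting the inserted vertex gives the original simplex. All other deletions cancel in pairs between $\partial'H$ and $H\partial'$. The only one needing comment is the deletion of $z$ when $z\in\Sigma$. Let $z'$ be the vertex after $z$. By (b), $z$ lies between $x$ and $z'$ exactly when it lies between $\bar x$ and $z'$, and in that case $z'\ne\bar x$. So this pair cancels too.

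This proves the claim and Theorem C. ∎
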